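\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\otimes}
\newcommand{\ld}{\ldots}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\m}{\mathfrak m}
\newcommand{\fpi}{\pi_1*\ld*\pi_n}
\newcommand{\pa}{\partial}
\newcommand{\opp}{\mathop{\rm opp}\nolimits}
\newcommand{\ch}{\mathop{\rm ch}\nolimits}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem*{main}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{opr}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Fusion products and integration by parts]
{Fusion products in the $\slt$-case and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Feigin and E.~Feigin found the defining relations of the fusion product of
irreducible finite-dimensional $\slt$-modules and showed that it is the limit
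of the tensor products of evaluation modules as the points collide. We give a
short self-contained proof. The dimension is bounded by integration by parts
in a polynomial ring, and the rest is read off from one free module.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main results of \cite{FF} on
the fusion products of $\slt$-modules. We begin with the objects involved.

Let $e,f,h$ be the standard basis of $\slt$. For $\xi\in\slt$ write
$\xi_i=\xi\T t^i$. The algebra $U=U(\slt\T\C[t])=\bigoplus_s U_s$ is graded by
the degree in $t$. It contains the polynomial rings
$$R=\C[e_0,e_1,\ld],\qquad R_n=\C[e_0,\ld,e_{n-1}].$$
Fix irreducible $\slt$-modules $\pi_1,\ld,\pi_n$ of dimensions
$A=(a_1,\ld,a_n)$. Put $V=\pi_1\T\ld\T\pi_n$, and let $u\in V$ be the product
of nonzero vectors killed by $f$. A point $T=(t_1,\ld,t_n)\in\C^n$ turns $V$
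into a $U$-module $V(T)$, where $\xi_i$ acts as $\sum_p t_p^i\xi^{(p)}$ and
$\xi^{(p)}$ is the action of $\xi$ in the $p$-th factor.

Let $\Sigma\subset\C^n$ be the set of points with distinct coordinates. For
$T\in\Sigma$ the vector $u$ is cyclic. The fusion product $\fpi$ of \cite{FL}
is the graded module associated with the filtration
$V_{\le s}=(U_0+\cdots+U_s)u$ of $V(T)$.

Three ideals are attached to $T\in\Sigma$. The first is the annihilator
$\bar I(T)\subset U$ of $u\in V(T)$. The second is $I(T)=\bar I(T)\cap R_n$.
The third is
$$J^A(T)=\bigl(e^{(n)}(t_1)^{a_1},\ld,e^{(n)}(t_n)^{a_n}\bigr)\subset R_n,
\quad\text{where }\ e^{(n)}(x)=\sum_{i=0}^{n-1}e_ix^i.$$
Further, let $J^A\subset R_n$ be generated by the coefficients of $x^s$ in
$e^{(n)}(x)^k$ for
$$k\ge 0,\qquad 0\le s<\sum_{p=1}^n\max(k+1-a_p,0),$$
and let $\opp$ be the involution $e_i\mapsto e_{n-1-i}$ of $R_n$.

We call a family of subspaces $K(T)\subset X$, $T\in\C^n$, {\it polynomial} if
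$K(T)=\ker P_T$, where the $P_T$ are linear maps of $X$ onto a fixed
finite-dimensional space and each $P_T(v)$, $v\in X$, is polynomial in $T$.
Such a family is continuous: near any given point, $T\mapsto K(T)\cap L$ is a
regular map to a Grassmannian for every sufficiently large finite-dimensional
$L\subset X$. In particular, $K(0)$ is the limit of $K(T)$ along any path in
$\Sigma$ tending to $0$.

\begin{main}[\cite{FF}]
{\rm 1)} The families $\bar I(T)$, $I(T)$, $J^A(T)$ extend from $\Sigma$ to
polynomial families of ideals on $\C^n$ (left ideals in the case of $\bar I$),
all of codimension $a_1\cdots a_n$.

{\rm 2)} The limits at zero are $J^A(0)=J^A$ and $I(0)=\opp(J^A)$.

{\rm 3)} For every $T\in\Sigma$ we have $\fpi\cong U/\bar I(0)$ as graded
$U$-modules and $\fpi\cong R_n/I(0)$ as graded $R_n$-modules. In particular,
the fusion product does not depend on $T$.
\end{main}

This comprises the $\slt$-case of the conjecture stated in \cite{FF}, together
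with Theorems 2.1, 3.1 and Propositions 2.1, 2.4 of that paper. We also obtain
its functional model (Theorem 4.1 there).

Let us recall the known proofs. Independence of $T$ was established in
\cite{FL} by iterating a Demazure-type functor and proving that its derived
functor vanishes on the modules in question. In \cite{FF} the main point is the
bound $\dim R_n/J^A\le a_1\cdots a_n$. To get it, the dual space is realized by
symmetric polynomials, and their orders of vanishing along diagonals are
estimated by an ascending and a descending induction. This method was extended
to symmetric powers for $\mathfrak{sl}_r$ in \cite{FJKLM}. Another proof, based
on short exact sequences of $\slt\T\C[t]$-modules, is given in \cite{CV}. For
two factors there is a proof by noncommutative Gr\"obner bases \cite{FFL}.

We keep the recursion on $A$ from \cite{FL,FF}, but carry it out in the ring
$R$ itself. The derivative $\pa/\pa e_0$ takes $e(x)^k/k!$ to
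$e(x)^{k-1}/(k-1)!$, where $e(x)=\sum e_ix^i$. Hence a multiple of a relation
can be integrated by parts, with $k$ either going up or going down. For the
relations we need, one of the two directions always stays inside the ideal.
This is Lemma \ref{parts}, and it replaces the whole dual space argument.

Lemma \ref{parts} is dual to \cite[Proposition 2.2]{FF}. The antiderivative in
$e_0$ already appears in \cite[Section 2.5]{FJKLM}, where its compatibility
with the relations is checked in the dual space. The new point is the direct
proof. Lemma \ref{shift}, the recursive basis and the substitution $\psi_T$
below are taken from \cite{FF,FJKLM}. The module $M$ of Section 3 is a global
module in the sense of \cite{DF}, with extended scalars. We use no results of
these papers.

The plan is as follows.

In the second section we find $a_1\cdots a_n$ monomials which span the quotient
of $R$ by the expected relations (Theorem \ref{span}).

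In the third section we show that these monomials are a basis of a free module
over $\C[z_1,\ld,z_n]$ (Theorem \ref{free}). The main theorem and the
recurrence for the character follow.

In the last section we identify this free module with the functional model
(Theorem \ref{funct}).

\section{Relations and spanning monomials}

\subsection{Definitions and the main statement.}
Put $d_p=a_p-1$. For $k,s\ge0$ define $g_{k,s}\in R$ and the integers $N_A(k)$
by
$$\frac{e(x)^k}{k!}=\sum_{s\ge0}g_{k,s}x^s,\qquad
N_A(k)=\sum_{p=1}^n\min(k,d_p)-k,$$
where $e(x)=\sum_{i\ge0}e_ix^i$. In this section $n=0$ is allowed.

\begin{opr}
$I_A\subset R$ is the ideal generated by all $g_{k,s}$ with $s>N_A(k)$.
\end{opr}

Thus modulo $I_A$ the series $e(x)^k$ is a polynomial of degree at most
$N_A(k)$; a negative bound means that it vanishes. The order of the $a_p$ plays
no role, so in this section we always put a largest entry last. If $a_n>1$, set
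$$A'=(a_1,\ld,a_{n-1}),\qquad A^-=(a_1,\ld,a_{n-1},a_n-1).$$
Let $\tau:R\to R$ be the homomorphism $e_i\mapsto e_{i+1}$, and let
$\pa=\pa/\pa e_0$. The map $\pa$ is onto, and its kernel is $\tau R$.

\begin{opr}
If all $a_p$ equal $1$, then $B_A=\{1\}$. Otherwise
$B_A=\tau B_{A'}\sqcup e_0B_{A^-}$.
\end{opr}

By induction, $B_A$ consists of $a_1\cdots a_n$ monomials, all lying in $R_n$.
For example, $B_{(2,2)}=\{1,e_1,e_0,e_0^2\}$. We denote linear spans by
$\spn{\ }$.

\begin{theorem}\label{span}
$R=\spn{B_A}+I_A$.
\end{theorem}

\subsection{Shift and integration by parts.}
Suppose that $a_n>1$.

\begin{lem}\label{shift}
$\tau I_{A'}\subset I_A$.
\end{lem}
\begin{proof}
The series $x^k\tau(e(x)^k)=(e(x)-e_0)^k$ is an $R$-linear combination of the
$e(x)^j$ with $j\le k$. For such $j$ we have
$N_A(j)\le\sum_{p<n}\min(j,d_p)\le N_{A'}(k)+k$. So modulo $I_A$ the series
$\tau(e(x)^k)$ has degree at most $N_{A'}(k)$.
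\end{proof}

\begin{lem}\label{parts}
$I_{A^-}\subset\pa I_A$.
\end{lem}
\begin{proof}
Since $d_n$ is maximal,
$$N_A(k)=\sum_{p<n}\min(k,d_p)\ \text{ for }k\le d_n,\qquad
N_A(k)=\sum_p d_p-k\ \text{ for }k\ge d_n.$$
So $N_A$ is nondecreasing up to $d_n$ and decreasing from there on. Moreover,
$N_{A^-}(k)$ equals $N_A(k)$ for $k<d_n$ and $N_A(k+1)$ for $k\ge d_n$.

As $\pa I_A$ is a linear space, it suffices to show that it contains
$rg_{k,s}$ for $r\in R$ and $s>N_{A^-}(k)$. Write $g_j=g_{j,s}$ and $g_{-1}=0$,
so that $\pa g_j=g_{j-1}$. Whenever $g_j\in I_A$, the Leibniz rule gives
$$(\pa w)\,g_j\equiv-w\,g_{j-1}\pmod{\pa I_A}\qquad\text{for all }w\in R.$$

If $k\ge d_n$, then $s>N_A(j)$ for all $j>k$, so these $g_j$ lie in $I_A$.
Since a high power of $\pa$ kills $r$,
$$rg_k\equiv-(\pa r)g_{k+1}\equiv(\pa^2r)g_{k+2}\equiv\cdots\equiv0.$$

If $k<d_n$, then $s>N_A(j)$ for $0\le j\le k$, so these $g_j$ lie in $I_A$.
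Writing $r=\pa^{k+1}w$, we get
$$rg_k\equiv-(\pa^kw)g_{k-1}\equiv\cdots\equiv\pm wg_{-1}=0.$$
In both cases $rg_k\in\pa I_A$.
\end{proof}

\subsection{Proof of Theorem \ref{span}.}
We use induction on $\sum d_p$. If this sum is zero, then $N_A(1)=-1$, and
$I_A$ contains every $e_s=g_{1,s}$.

Otherwise let $r\in R$. By the induction hypothesis and Lemma \ref{parts},
$\pa r\in\spn{B_{A^-}}+\pa I_A$. Every monomial $b$ is a scalar multiple of
$\pa(e_0b)$. Therefore
$$r\in\spn{e_0B_{A^-}}+I_A+\ker\pa.$$
Finally, $\ker\pa=\tau R\subset\spn{\tau B_{A'}}+I_A$ by the induction
hypothesis and Lemma \ref{shift}. \qed

\section{A free module and the fusion product}

\subsection{The module $M$.}
Identify $V$ with the algebra $\C[y_1,\ld,y_n]/(y_1^{a_1},\ld,y_n^{a_n})$, so
that $u=1$ and $e^{(p)}$ is multiplication by $y_p$. Let $S=\C[z_1,\ld,z_n]$,
and let $F=S\T V$ be the algebra of $V$-valued polynomials, graded by the
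degree in the $z_p$. It is a graded $U$-module, with $\xi_i$ acting by the
$S$-linear operator $\sum_pz_p^i\xi^{(p)}$. Evaluation at $T$ is a $U$-module
map $F\to V(T)$.

\begin{opr}
$M=S\cdot Uu\subset F$ and $M(T)=M/\m_TM$, where $\m_T\subset S$ is the maximal
ideal of the point $T\in\C^n$.
\end{opr}

We have $f_iu=0$ and $h_iu\in Su$, so $M=S\cdot Ru$ by the PBW theorem. Thus
$M$ is the $S$-subalgebra of $F$ generated by the elements
$e_iu=\sum_pz_p^iy_p$. In particular, it contains $\sum_pP(z_p)y_p$ for every
$P\in S[x]$. The choice $P=\prod_{q\ne p}(x-z_q)$ gives
\begin{equation}\label{lagrange}
y_p\prod_{q\ne p}(z_p-z_q)\in M.
\end{equation}
Hence for $T\in\Sigma$ the evaluation map $M\to V(T)$ is onto.

\begin{theorem}\label{free}
$M$ is a free $S$-module with the basis $bu$, $b\in B_A$. The natural maps
$R/I_A\to M(0)$ and $M(T)\to V(T)$, $T\in\Sigma$, are isomorphisms.
\end{theorem}
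\begin{proof}
First we check that $I_Au\subset\m_0M$. Since $e(x)u=\sum_py_p/(1-z_px)$, the
series $e(x)^ku$ is a linear combination of the products
$$\prod_p\frac{y_p^{j_p}}{(1-z_px)^{j_p}},\qquad
\sum_pj_p=k,\quad 0\le j_p\le\min(k,d_p).$$
Put $Q=\prod_p(1-z_px)^{\min(k,d_p)}$. Then $Q\,e(x)^ku$ is a polynomial in $x$
of degree at most $N_A(k)$. The coefficients of $e(x)^ku$ lie in $M$, and
$Q\equiv1$ modulo $\m_0$. So $g_{k,s}u\in\m_0M$ for $s>N_A(k)$, as required.

Now Theorem \ref{span} gives $M=Ru+\m_0M=\spn{B_A}u+\m_0M$. By induction on the
degree (the graded Nakayama lemma), the homogeneous elements $bu$ generate $M$
over $S$. Their values at any $T\in\Sigma$ therefore span $V$. As
$|B_A|=\dim V$, these values form a basis. So the coefficients of an $S$-linear
relation among the $bu$ vanish on $\Sigma$, and hence are zero. Thus $M$ is
free. Each of the two maps in the statement takes a spanning set indexed by
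$B_A$ to a basis, so it is an isomorphism.
\end{proof}

\subsection{Proof of the main theorem.}
For $\xi\in U$ write
\begin{equation}\label{coord}
\xi u=\sum_{b\in B_A}c_b(\xi)\,bu,\quad c_b(\xi)\in S,\qquad\text{and put}\quad
P_T(\xi)=\sum_{b\in B_A}c_b(\xi)(T)\,b.
\end{equation}

{\it The families $\bar I(T)$ and $I(T)$.}
The map $P_T$ is a projection of $U$ onto $\spn{B_A}\subset R_n$, and it is
polynomial in $T$. Its kernel is the annihilator of $u\in M(T)$, which for
$T\in\Sigma$ is $\bar I(T)$ by Theorem \ref{free}. So the required extensions
are $\bar I(T)=\ker P_T$ and $I(T)=R_n\cap\ker P_T$. For all $T\in\C^n$ we have
\begin{equation}\label{fibres}
U/\bar I(T)\cong M(T)\cong R_n/I(T).
\end{equation}

{\it The fusion product.}
Let $T\in\Sigma$ and $\xi\in U_s$. The polynomial $c_b(\xi)$ is homogeneous of
degree $s-\deg b$, and is zero if $\deg b>s$. Evaluating \eqref{coord} at $T$,
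we see that the $bu$ with $\deg b\le s$ form a basis of $V_{\le s}$. So the
classes of the $bu$ form a basis of $\fpi$. Modulo $V_{\le s-1}$ only the terms
of \eqref{coord} with $\deg b=s$ remain. Their coefficients are constants,
while all the other coefficients vanish at $0$. Hence $\xi u=P_0(\xi)u$ in
$\fpi$, and the annihilator of $u\in\fpi$ is $\ker P_0=\bar I(0)$. Together
with \eqref{fibres}, this proves part 3).

{\it The ideal $I(0)$.}
By Theorem \ref{free}, $I(0)=I_A\cap R_n$. Since $N_A(1)<n$, the ideal $I_A$
contains all $e_s$ with $s\ge n$. So $I(0)$ is generated by the coefficients of
$x^s$ in $e^{(n)}(x)^k$ for $s>N_A(k)$. The involution $\opp$ exchanges the
coefficients of $x^s$ and $x^{k(n-1)-s}$, and
$$k(n-1)-N_A(k)=\sum_p\max(k+1-a_p,0).$$
Hence $I(0)=\opp(J^A)$.

{\it The family $J^A(T)$.}
Let $\sigma_j$ be the elementary symmetric polynomials. The triangular
substitution
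$$\psi_T(e_{n-1-i})=\sum_{j=0}^i(-1)^j\sigma_j(T)\,e_{i-j},\qquad 0\le i<n,$$
is an automorphism of $R_n$. It is polynomial in $T$, and $\psi_0=\opp$. By
construction, $\psi_T(e^{(n)}(x))$ is the polynomial part of
$\prod_q(x-t_q)\sum_{i\ge0}e_ix^{-i-1}$. On $V(T)$ this product acts as
$\sum_py_p\prod_{q\ne p}(x-t_q)$.

If $T\in\Sigma$, it follows that $\psi_T(e^{(n)}(t_p))$ acts as $y_p$ times a
nonzero scalar. The linear forms $e^{(n)}(t_1),\ld,e^{(n)}(t_n)$ then freely
generate $R_n$, so the kernel of the map $R_n\to V(T)$, $r\mapsto\psi_T(r)u$,
is $J^A(T)$. That is, $J^A(T)=\ker(P_T\psi_T)$ on $\Sigma$. The right-hand side
is a polynomial family of ideals on all of $\C^n$, of codimension $|B_A|$. Its
value at zero is $\opp(I(0))=J^A$. Parts 1) and 2) are proved. \qed

\subsection{The character.}
We have shown that $\opp(B_A)$ is a basis of $R_n/J^A$. Let $\ch(A)$ be the
character of this quotient, where $e_i$ has weight $zq^i$. The definition of
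$B_A$ now gives the recurrence of \cite{FL,FF}.

\begin{cor}
If $a_n>1$ is the largest entry of $A$, then
$$\ch(A)=\ch(A')+zq^{n-1}\ch(A^-).$$
\end{cor}

\section{The functional model}

\subsection{Conditions on the diagonals.}
For $i<j$, the Clebsch--Gordan components of $\pi_i\T\pi_j$ have dimensions
$a_i+a_j-1-2l$, $0\le l<\min(a_i,a_j)$. Let $V^{ij}(k)\subset V$ be the sum of
the components with $l\le k$, tensored with the remaining factors. Expand
$\varphi\in F$ as $\sum_k(z_i-z_j)^k\varphi_k$, where $\varphi_k$ depends only
on $z_i+z_j$ and the $z_p$, $p\ne i,j$. Let $F^{ij}$ consist of those $\varphi$
for which each $\varphi_k$ takes values in $V^{ij}(k)$. Since the spaces
$V^{ij}(k)$ increase with $k$,
$$F^{ij}=\sum_{k\ge0}(z_i-z_j)^kS\T V^{ij}(k).$$
The functional model of \cite{FF} is the space $F^c=\bigcap_{i<j}F^{ij}$.

\begin{theorem}\label{funct}
$F^c=M$. Consequently, $F^c$ is free over $S$, and
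$F^c/\m_TF^c\cong R_n/I(T)$ as $R_n$-modules for every $T\in\C^n$, with $u$
corresponding to $1$. Moreover, $F^c/\m_0F^c\cong\fpi$ as $U$-modules.
\end{theorem}

As in \cite{FF}, the statement is reduced to one diagonal at a time.

\begin{lem}\label{pair}
$F^{ij}$ is the $S$-subalgebra of $F$ generated by $y_i+y_j$, $(z_i-z_j)y_i$
and the $y_p$ with $p\ne i,j$.
\end{lem}
\begin{proof}
The $l$-th component of $\pi_i\T\pi_j$ is generated over $\C[y_i+y_j]$ by its
lowest weight vector, which has degree $l$ in $y_i,y_j$. So the sum of the
components with $l\le k$ contains all elements of degree at most $k$, and is
generated by them over $\C[y_i+y_j]$. It is therefore spanned by the
$y_i^l(y_i+y_j)^r$ with $l\le k$, $r\ge0$. Hence $F^{ij}$ is spanned over $S$
by the products of $\bigl((z_i-z_j)y_i\bigr)^l(y_i+y_j)^r$, $l,r\ge0$, with
monomials in the other $y_p$.
\end{proof}

\subsection{Proof of Theorem \ref{funct}.}
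For $n=1$ both $F^c$ and $M$ equal $F$, so let $n>1$. The identity
$$z_i^ry_i+z_j^ry_j=z_j^r(y_i+y_j)+(z_i^r-z_j^r)y_i$$
and Lemma \ref{pair} show that $F^{ij}$ contains every $e_ru$. Thus
$M\subset F^c$.

Conversely, let $\Delta_{ij}$ be the product of all the differences $z_p-z_q$,
$p<q$, except $z_i-z_j$. By \eqref{lagrange}, the algebra $M[\Delta_{ij}^{-1}]$
contains $(z_i-z_j)y_i$ and all $y_p$ with $p\ne i,j$. It also contains
$y_i+y_j=e_0u-\sum_{p\ne i,j}y_p$. Hence $F^{ij}\subset M[\Delta_{ij}^{-1}]$.
So the coordinates of any $\varphi\in F^c$ in the basis $bu$ are rational
functions which lie in every $S[\Delta_{ij}^{-1}]$. The $\Delta_{ij}$ have no
common factor, so these coordinates are polynomials, and $\varphi\in M$.

The remaining assertions follow from Theorem \ref{free}, formula
\eqref{fibres} and part 3) of the main theorem. \qed

\end{document}
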